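\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\rr}{\mathbb R}
\newcommand{\zz}{\mathbb Z}
\newcommand{\BB}{\mathcal B}
\newcommand{\cell}{\mathsf c}
\newcommand{\sg}{\operatorname{sg}}

\begin{document}

\title[Maximal complexity of regulatory networks]
{The maximal complexity of discrete time regulatory networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Genes switch one another on and off. When the concentration of a protein passes a certain level, it promotes or blocks the production of other proteins, and meanwhile all proteins degrade. The discrete time regulatory networks of \cite{CFLM,LU} retain only these two effects. Each of $d$ units has a real state, which is contracted at a rate $a$ and receives an input determined by threshold comparisons. The resulting map is a piecewise affine contraction of the cube.

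The dynamical complexity $C(t)$ of such a network is the number of activation histories of length $t$ that it can produce. Lima and Ugalde \cite{LU} proved that $C(t)=O(t^d)$ when $a<a_0$, where $a_0\le 1/2$ depends on the interaction strengths. Their hypothesis keeps the branches of the map from overlapping. In their final remarks they asked for an extension to all contraction rates, and conjectured that the complexity is always polynomially bounded.

For arbitrary parameters, the best bound known to us is $C(t)=e^{o(t)}$. It comes from the work of Buzzi \cite{Bu} and of Kruglikov and Rypdal \cite{KR} on the entropy of conformal piecewise affine maps; see \cite{CMU} and the introduction of \cite{CGMU}. More is known in special situations. For almost every choice of thresholds the dynamics is asymptotically periodic \cite{CMU,GP}, and each itinerary of an injective piecewise contraction of the interval has eventually affine complexity \cite{CGM}.

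Here we determine how large the complexity can be. Every network satisfies
\[
C(t)\le t^{\,c\log t}
\]
(Theorem~\ref{upper}). The conjectured polynomial bound holds for every network whose contraction rate is an algebraic number. For given interactions and thresholds, it also holds for all rates outside a set of Hausdorff dimension zero (Theorem~\ref{polynomial}). In general, however, the conjecture is false, and the exponent $\log t$ cannot be replaced by any function of smaller order (Theorem~\ref{sharp}).

The proofs turn on sums $\sum_l\beta_la^l$, with digits $\beta_l$ in a finite set, that are extremely small without vanishing. Such sums are central to Hochman's work on self--similar sets \cite{Ho}, and our dimension zero statement uses an argument familiar from that theory. Baker \cite{Ba} and B\'ar\'any and K\"aenm\"aki \cite{BK} showed that these sums can be superexponentially small at every length, and this happens even for algebraic $a$ (see also \cite{Ch}). We therefore count their orders of magnitude instead of bounding them from below. The special role of algebraic rates goes back to Garsia \cite{Ga}; for arbitrary real digits it is also seen in Rapaport's theorem \cite{Ra}. Our examples use the polynomials of Golay, Shapiro and Rudin (see \cite{Ru}) and a block structure with spacers like that of Chacon \cite{Cha}. The proofs do not rely on the results of these papers.

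Section 2 fixes the notation. Section 3 states the three theorems and proves the upper bounds. Section 4 shows how to make a network generate a prescribed hierarchical sequence, and Section 5 uses this to build the examples. Section 6 lists what remains open.

\section{Preliminaries}

A \emph{discrete time regulatory network} on $d$ units is given by a contraction rate $a\in(0,1)$ and three $d\times d$ matrices. The interaction matrix $K$ has nonnegative entries, with $\sum_iK_{i,j}=1$ for each $j$. The threshold matrix $T$ has entries in $[0,1]$. The activation matrix $s$ has entries in $\{-1,0,1\}$, and vanishes exactly where $K$ does. The pairs $(i,j)$ with $K_{i,j}>0$ are the \emph{arrows}. Let $H(u)=1$ for $u>0$ and $H(u)=0$ otherwise. The network is the map $F:[0,1]^d\to[0,1]^d$ defined by
\begin{equation}\label{map}
F(x)_j=ax_j+(1-a)\sum_{i=1}^dK_{i,j}\,\theta_{i,j}(x),\qquad
\theta_{i,j}(x)=H\big(s_{i,j}(x_i-T_{i,j})\big).
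\end{equation}

\subsection{The complexity}
We write orbits as $x^n=F^n(x^0)$. The \emph{itinerary} of length $t$ of $x^0$ is $(\theta(x^0),\dots,\theta(x^{t-1}))$. The \emph{complexity} $C(t)$ is the number of itineraries of length $t$, which is the number of atoms of the dynamical partition of \cite{LU}. It is nondecreasing. We have left out the rates $a=0$ and $a=1$, for which it is constant.

\section{Main Result}

\begin{theorem}[Quasi--polynomial upper bound]\label{upper}
For each $d$ and each $a_1<1$ there is a constant $c$ such that every network on $d$ units with $a\le a_1$ satisfies $C(t)\le t^{\,c\log t}$ for all $t\ge2$.
\end{theorem}

\begin{theorem}[Polynomial upper bound]\label{polynomial}\
\begin{itemize}
\item[(i)] If $a\in(0,1)$ is algebraic, there is $c=c(a,d)$ such that every network on $d$ units with rate $a$ satisfies $C(t)\le t^c$ for all $t\ge2$.
\item[(ii)] Given $K$, $T$ and $s$, the complexity is polynomially bounded for all $a\in(0,1)$ outside a set of Hausdorff dimension zero.
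\end{itemize}
\end{theorem}

\begin{theorem}[Sharpness]\label{sharp}\
\begin{itemize}
\item[(i)] There are $d_0$ and $c>0$ such that, for every $d\ge d_0$ and every large $t$, some network on $d$ units with $a<1/2$ has $C(t)\ge t^{\,c\log t}$.
\item[(ii)] Let $\omega(t)\to\infty$, however slowly. For each $a$ in a dense $G_\delta$ subset of $(0,1)$ there is a network with rate $a$ such that
\[
C(t)\ge t^{(\log t)/\omega(t)}\quad\text{for infinitely many }t.
\]
\end{itemize}
\end{theorem}

Thus for $d\ge d_0$ the largest value of $C(t)$ among networks on $d$ units with $a\le1/2$ is $\exp(\Theta(\log^2t))$. Part (ii) of Theorem~\ref{sharp} disproves the conjecture of \cite{LU}. That theorem is proved in Sections 4 and 5.

\subsection{Prerequisites}
Fix an arrow $(i,j)$, and define its set of digits
\[
\BB=\Big\{T_{i,j}-\sum_{l=1}^de_lK_{l,i}:\ e\in\{0,1\}^d\Big\}.
\]
A \emph{gap of length} $g$ is a nonzero number $r=\sum_{l=0}^{g-1}\beta_la^l$ with all $\beta_l\in\BB$. Its \emph{depth} is $\log|r|/\log a$. Let $\kappa_{i,j}(m)$ be the number of intervals $[nm,(n+1)m)$, $n\in\zz$, that contain the depth of a gap of length at most $2m$.

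\begin{lemma}\label{coding}
Put $N_{i,j}(t)=\sum_{0\le l\le\log_2t}\kappa_{i,j}(2^l)$. Then
\[
C(t)\le\prod_{\text{arrows }(i,j)}2\cdot9^{N_{i,j}(t)}.
\]
\end{lemma}

\begin{proof}
Fix an orbit and an arrow $(i,j)$. Put
\[
y=\frac{x_i^0-T_{i,j}}{1-a},\qquad
\beta_n=T_{i,j}-\sum_lK_{l,i}\theta_{l,i}(x^n)\in\BB,\qquad
z_n=\sum_{k<n}a^{-k-1}\beta_k .
\]
By \eqref{map}, $x_i^n-T_{i,j}=(1-a)a^n(y-z_n)$. Suppose that $s_{i,j}=1$; in the other case change the signs of $y$ and of all the $z_n$. Then $\theta_{i,j}(x^n)=1$ if and only if $y>z_n$.

Among $z_0,\dots,z_{n-1}$, take the largest number that is $<y$ and the smallest that is $\ge y$. Let $J_n$ be the open interval between them, a missing endpoint being infinite. Call $n$ a \emph{cut} if $z_n\in J_n$. Time $0$ is a cut, and the nested intervals $J_n$ change only at cuts. Both $z_n$ and $J_n$ are determined by the itinerary before time $n$. If $n$ is not a cut, so is $\theta_{i,j}(x^n)$.

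Call a cut a \emph{reversal} if $\theta_{i,j}$ takes different values at this cut and at the preceding one. Let $\tau_1<\dots<\tau_R$ be the reversals before time $t$, and put $\tau_0=0$ and $\Delta_k=\tau_k-\tau_{k-1}$. Let $\tau_k-g_k$ be the cut preceding $\tau_k$, so that $1\le g_k\le\Delta_k$. The endpoints of $J_{\tau_k+1}$ are $z_{\tau_k-g_k}$ and $z_{\tau_k}$. Hence $a^{\tau_k}|J_{\tau_k+1}|$ is the absolute value of a gap of length $g_k$. Let $\delta_k$ be its depth. Since the intervals are nested,
\begin{equation}\label{depths}
\delta_k-\delta_{k-1}\ge\Delta_k\qquad(2\le k\le R).
\end{equation}

Put $h_k=\lfloor\log_2g_k\rfloor$, $h'_k=\lfloor\log_2\Delta_k\rfloor$ and $\Delta'_k=2^{h_k}\lfloor\Delta_k/2^{h_k}\rfloor$. We have $\Delta_k-g_k<\Delta'_k\le\Delta_k$, so $\tau_k$ is the first cut at or after time $\tau_{k-1}+\Delta'_k$. Consequently the whole itinerary can be rebuilt, one time step after another, from $\theta(x^0)$ and the lists $(\Delta'_1,\dots,\Delta'_R)$ of all the arrows. It remains to show that our arrow has at most $9^{N_{i,j}(t)}$ possible lists.

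For $h_k\le l\le h'_k$, let $I_{k,l}$ be the interval $[n2^l,(n+1)2^l)$ containing $\delta_k$. Since $g_k<2^{l+1}$ and $2^l\le t$, it is one of the intervals counted by $N_{i,j}(t)$. If $k<k'$, then \eqref{depths} gives $\delta_k\le\delta_{k'}-2^{h'_{k'}}$, so $\delta_k$ lies strictly to the left of every $I_{k',l}$. Therefore the intervals $I_{k,l}$ are all different, and the left endpoints of the $I_{k,h'_k}$ increase strictly with $k$.

Write three bits on $I_{k,l}$: the coefficient of $2^l$ in the binary expansion of $\Delta_k$, whether $l=h_k$, and whether $l=h'_k$. Leave the other intervals blank. There are at most $9^{N_{i,j}(t)}$ such markings, and the marking determines the list. Indeed, start from an interval whose second bit is on, and pass to dyadic parents until the third bit is on. The first bits met along the way spell one of the numbers $\Delta'_k$, and the left endpoints of the final intervals put these numbers in order.
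\end{proof}

Let $W(n,h)$ be the number of values taken at $a$ by the polynomials of degree less than $n$ with coefficients in $\{0,1,\dots,h\}$.

\begin{lemma}\label{pigeon}
Let $\nu$ be an integer with $a^\nu\le1/2$, let $m\ge\nu$, and put $R=\lceil\kappa_{i,j}(m)/2\rceil$. Then
\[
2^{Rm/(2\nu)}\le W(3m,Rm)^{d+1}.
\]
\end{lemma}

\begin{proof}
Using every other interval counted by $\kappa_{i,j}(m)$, choose gaps $r_1,\dots,r_R$ of length at most $2m$ whose depths increase by at least $m$ at each step. List the numbers
\[
a^{\nu l}r_k,\qquad 1\le k\le R,\quad 0\le l<\lfloor m/\nu\rfloor,
\]
in the lexicographic order of $(k,l)$. In absolute value, each is at most half the preceding one. Their subset sums are therefore distinct, and there are at least $2^{Rm/(2\nu)}$ of them. Each subset sum has the form $T_{i,j}f_0(a)-\sum_lK_{l,i}f_l(a)$, where $f_0,\dots,f_d$ have degree less than $3m$ and coefficients in $\{0,\dots,Rm\}$.
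\end{proof}

\subsection{Proof of Theorem~\ref{upper}}
Choose $\nu$ with $a_1^\nu\le1/2$. For $m<\nu$, the number of gaps of length at most $2m$ is bounded in terms of $\nu$ and $d$, and so is $\kappa_{i,j}(m)$. For $m\ge\nu$, Lemma~\ref{pigeon} and the bound $W(n,h)\le(h+1)^n$ give
\[
R\le6\nu(d+1)\log_2(Rm+1).
\]
Thus $\kappa_{i,j}(m)\le c_1\log(2m)$ for all $m$, with $c_1$ depending only on $\nu$ and $d$. It follows that $N_{i,j}(t)\le c_2\log^2t$ for $t\ge2$, and Lemma~\ref{coding} applies. \qed

\subsection{Proof of Theorem~\ref{polynomial}}
By Lemma~\ref{coding}, it is enough to bound $\kappa_{i,j}(m)$ independently of $m$.

(i) Let $a$ have degree $D$, and let $b$ be a positive integer such that $ba$ is an algebraic integer. For $l<n$, the coordinates of $b^na^l$ in the basis $1,ba,\dots,(ba)^{D-1}$ are integers whose size is at most exponential in $n$. Hence $W(n,h)\le(A^nh)^D$ for $h\ge1$, with $A=A(a)$. For $m\ge\nu$ and $R\ge1$, Lemma~\ref{pigeon} now gives
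\[
R\le2\nu(d+1)D\Big(3\log_2A+\frac{\log_2(Rm)}m\Big).
\]
This bounds $R$ in terms of $a$ and $d$. The values $m<\nu$ are treated as before.

(ii) The set $\BB$ does not depend on $a$. Let $Z_m$ be the set of complex zeros of the nonzero polynomials of degree less than $2m$ with coefficients in $\BB\cup\{0\}$. Then $\#Z_m\le e^{c_1m}$. The set of $a$ such that $\operatorname{dist}(a,Z_m)\le e^{-\gamma m}$ for infinitely many $m$ therefore has Hausdorff dimension at most $c_1/\gamma$. So for each $a$ outside a set of dimension zero there is $\gamma>0$ with $\operatorname{dist}(a,Z_m)>e^{-\gamma m}$ for all large $m$.

Fix such an $a$, and $\rho\in(a,1)$. A gap of length at most $2m$ equals $a^lf(a)$, where $l<2m$ and $f$ is one of our polynomials with $f(0)\ne0$. These $f$ are uniformly bounded on compact subsets of the unit disc, and $|f(0)|$ is bounded below. By Jensen's formula, $f$ has at most $k$ zeros in $|z|<\rho$, with $k$ independent of $f$. Dividing by the corresponding Blaschke product and applying Harnack's inequality, we get $|f(a)|\ge c_2e^{-k\gamma m}$ for large $m$. Gaps are also bounded above, so their depths lie in an interval of length $O(m)$. Hence $\kappa_{i,j}$ is bounded. There are finitely many arrows, and the result follows. \qed

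\subsection{Generalizations}
The proofs use only one property of \eqref{map}. Each quantity that is compared with a threshold is multiplied by a fixed rate at every step, and is then shifted by one of finitely many amounts, selected by the itinerary so far. With $\#\BB$ in place of $d+1$ in Lemma~\ref{pigeon}, Theorems~\ref{upper} and~\ref{polynomial}(i) therefore extend to networks in which each unit has its own rate, and to nonadditive or time--dependent inputs taking finitely many values. They also extend to all maps $x\mapsto ax+b(x)$ with $b$ constant on the cells cut out by finitely many half--spaces. The constants then depend also on the numbers of thresholds and of input values.

\section{Programming a network}

\subsection{Threshold systems}
A \emph{threshold system} of dimension $D$ and rate $\lambda$ is a map of $\rr^D$ of the form
\[
G(x)=\lambda x+b(\vartheta(x)),\qquad \vartheta_i(x)=H(x_i-T_i),
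\]
where $T\in\rr^D$ and $b:\{0,1\}^D\to\rr^D$ are arbitrary. For $X\subset\rr^D$, let $C_{G,X}(t)$ be the number of $\vartheta$--itineraries of length $t$ of points of $X$.

\begin{lemma}\label{simulate}
Let $X$ be bounded and let $\lambda=a^q$, with $a\in(0,1)$ and $q\ge3$ an integer. There is a network with rate $a$, on $3D+2^D+q+2$ units, such that $C(qt)\ge C_{G,X}(t)$ for all $t$.
\end{lemma}

\begin{proof}
Write $[u]=H(u-1/2)$, coordinatewise for vectors. For $e\in\{0,1\}^D$, let $L_e(y,p)$ be the affine function that equals $p-\sum_i|y_i-e_i|$ for $y\in\{0,1\}^D$. Consider the following system, in which primes denote the next value, $l\in\zz/q\zz$, and $1\le i\le D$:
\begin{align*}
p_l'&=ap_l-a[p_l]+[p_{l-1}],\\
y_i'&=ay_i-a[y_i]+H(x_i-T_i),\\
z_i'&=az_i-a[z_i]+[y_i],\\
u_e'&=au_e-aL_e([z],[p_2])+L_e([y],[p_1]),\\
x_i'&=ax_i+a^{3-q}\textstyle\sum_eb_i(e)[u_e].
\end{align*}
Start with $x\in X$, $p_0=1$, all other $p_l$ zero, $y=z=0$, and $u_e=L_e(0,0)$. By induction, the variables $p,y,z$ remain binary and $u_e=L_e(z,p_2)$ at all times. Hence $[u_e]=1$ at time $n$ exactly when $n\equiv2\pmod q$ and $\vartheta(x^{n-2})=e$. It follows that $x^{q(t+1)}=G(x^{qt})$.

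We now put this system in the form \eqref{map}. In each equation, each variable enters at most one Heaviside term. The Heaviside terms with a negative coefficient have the form $[u]$ with $u$ an integer, and we replace them by $1-H(1/2-u)$. Each equation then reads $v'=av+c+\sum_lk_lH_l$ with $k_l>0$. After the substitution $\tilde v=1/2+\varepsilon v$ in all variables, it becomes
\[
\tilde v'=a\tilde v+(1-a)\Big(\frac12+\frac{\varepsilon c}{1-a}+\sum_l\frac{\varepsilon k_l}{1-a}H_l\Big).
\]
For small $\varepsilon>0$, the thresholds and initial conditions lie in $[0,1]$, and the coefficients in parentheses are positive with sum less than $1$. Add two self--activating units resting at $1$, all of whose outgoing thresholds are $1/2$. The first supplies the constant terms through activating arrows. The second brings each column sum of $K$ up to $1$ through inhibiting arrows, which contribute nothing. The itinerary of this network records $\vartheta(x^{qt})$ on the arrows from $x_i$ to $y_i$.
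\end{proof}

\subsection{Self--generating sequences}
Let $w=(w_t)_{t\in\zz}$ be a sequence over a finite alphabet. A \emph{probe} consists of a map $\pi$ from this alphabet to a finite set $\Gamma$, and a \emph{reference} sequence $R_1,R_2,\ldots\in\Gamma$, thought of as running into the past. Its \emph{reading} at time $t$ is the pair $(\pi(w_{t-l}),R_l)$ for the least $l\ge1$ at which the two entries differ. The reading is empty if there is no such $l$.

We call $w$ \emph{self--generating} if $w_t$ is a fixed function of the readings at time $t$ of finitely many probes. We always include a probe that reveals $w_{t-1}$, obtained by taking $\pi$ injective and $R_1$ outside its image.

\begin{lemma}\label{realize}
Let $w$ be self--generating, with $N$ probes taking values in $\Gamma$, and let $0<\lambda<1/\#\Gamma$. There is a threshold system of rate $\lambda$ and dimension $N\cdot(\#\Gamma)!$ with a bounded orbit $(x^t)_{t\in\zz}$ along which $(w_{t-1},w_t)$ is a function of $\vartheta(x^t)$.
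\end{lemma}

\begin{proof}
For each probe and each bijection $\psi:\Gamma\to\{0,\dots,\#\Gamma-1\}$, introduce a coordinate and a threshold
\[
x^t_i=\sum_{l\ge1}\lambda^{l-1}\psi(\pi(w_{t-l})),\qquad
T_i=\sum_{l\ge1}\lambda^{l-1}\psi(R_l).
\]
The first nonzero term of $x^t_i-T_i$ outweighs the rest. So $x^t_i>T_i$ exactly when the reading is a pair $(\gamma,\gamma')$ with $\psi(\gamma)>\psi(\gamma')$. As $\psi$ varies, these comparisons determine the reading. Thus $\vartheta(x^t)$ determines $w_{t-1}$ and $w_t$. Since $x_i^{t+1}=\lambda x_i^t+\psi(\pi(w_t))$, the sequence $(x^t)$ is an orbit of a threshold system.
\end{proof}

\subsection{A hierarchical sequence}
The \emph{block of level $0$} is a word $\cell_0\cell_1\cdots\cell_{19}$ of twenty letters, called \emph{cells}. If $B$ is the block of level $k$, the block of level $k+1$ is
\[
B\,\sigma_1\,B\,\sigma_2\cdots\sigma_{19}\,B .
\]
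The twenty copies of $B$ are its \emph{columns}, numbered $0,\dots,19$. The \emph{separator} $\sigma_j$ is \emph{long} for $j\in\{7,10,13,15\}$ and \emph{short} otherwise. A short separator is the single letter $j$, called its \emph{label}. A long one is a \emph{pause} letter $\bar\jmath$ followed by the label $j$. The lengths of the blocks satisfy
\begin{equation}\label{lengths}
m_0=20,\qquad m_{k+1}=20m_k+23,\qquad m_k\le21^{k+1}.
\end{equation}

Place the block of each level as column $16$ of the next. The union of these \emph{central} blocks is a two--sided infinite sequence, and from now on a block means an occurrence in this hierarchy. A block in column $j\ne0$ is immediately preceded by $\sigma_j$. A block in column $0$ is preceded by the same separator as its parent.

The \emph{$\iota$--cell} of a block of level $0$ is its letter $\cell_\iota$. The $\iota$--cell of a higher block is the $\iota$--cell of its column $\iota$. For $\iota\ne16$, each occurrence of $\cell_\iota$ is the $\iota$--cell of a largest block, its \emph{owner}. The owner is not in column $\iota$.

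Columns $14,\dots,18$ are the \emph{working} columns. A block is \emph{active} if it and all its ancestors are in working columns. Let $Q$ be a finite set. For each $k$, let a \emph{rule} $h_k=(h_{k,j})_{14\le j\le18}$ be given, consisting of maps $Q\to Q$. Suppose that each block has a \emph{state} in $Q$, subject to the following condition. If a block of level $k+1$ has state $\alpha$, then its column $j$ has state $h_{k,j}(\alpha)$ when $j$ is working, and state $\alpha$ otherwise.

We define the sequence $w$ by writing additional data on the letters.
\begin{itemize}
\item Each cell carries the state of its block of level $0$. The cell $\cell_{14}$ also records whether that block is active.
\item For $\iota\in\{4,5,6,7,10,13\}$, each cell $\cell_\iota$ carries a \emph{report}. Let $j$ be the column of its owner. The report is $j$ if $j\ne0$ and $\sigma_j$ has the same length as $\sigma_\iota$. Otherwise it is $0$.
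\item Let $P$ be a block of level $k+1$. Each letter of the separator $\sigma_j$ between its columns $j-1$ and $j$ carries the state of $P$, the state of column $j$, and a \emph{flag} that is on exactly when column $j-1$ is active. The separator $\sigma_{19}$ also carries $h_k$.
\end{itemize}
The purpose of the reports is to recognize column $0$, where the preceding separator is misleading.

\begin{proposition}\label{clock}
The sequence $w$ is self--generating. The number of probes and the size of their alphabet depend only on $\#Q$.
\end{proposition}

\begin{proof}
The letter $w_{t-1}$ determines $w_t$ except for three things: a report, the activity recorded on $\cell_{14}$, and the letter following $\cell_{19}$.

For a column $\mu$, the part of a block that precedes its $\mu$--cell is, before the data are written, a suffix of the corresponding part at the next level. These words converge to a left--infinite sequence $R^\mu$, the past of a cell whose blocks of all levels lie in column $\mu$. For $\mu=19$ we include the cell itself. We describe a probe by saying what $\pi$ keeps. Everything else is erased, and a letter of which nothing is kept becomes a blank. The reference is the image under $\pi$ of the indicated sequence.

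\emph{Step 1: the reports.} Suppose that $w_t$ is a cell $\cell_\iota$ carrying a report. Let $B$ be its owner, of level $k$ and in column $j\ne\iota$, and let $\sigma$ be the separator preceding $B$. For $e=1,2,3$, take the probe with reference $R^\iota$ that keeps the labels $\iota-e$ and $20-e$, and sends all pauses to one pause symbol. Say that it \emph{fires} if its reading is $(20-e,\iota-e)$.

The past and the reference agree inside $B$. Further back, both consist of separators alternating with blocks of level $k$. Because pauses are kept, the two remain aligned up to their first difference. In the reference these separators are $\sigma_\iota,\sigma_{\iota-1},\sigma_{\iota-2},\sigma_{\iota-3},\dots$ There are three cases.

If $j=0$ and $|\sigma|\ne|\sigma_\iota|$, there is a difference within the two letters preceding $B$, and no probe fires.

If $j\ne0$, consider $e\ne j$. Unless a difference occurs earlier, the label $\iota-e$ of the reference faces the label $j-e\bmod20$, which is neither $\iota-e$ nor $20-e$. In either event this probe does not fire. So at most one probe fires.

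If $j=0$ and $|\sigma|=|\sigma_\iota|$, the separators in the past are $\sigma,\sigma_{19},\sigma_{18},\sigma_{17},\dots$ The separators $\sigma_{19},\sigma_{18},\sigma_{\iota-1},\sigma_{\iota-2}$ are all short. The label of $\sigma$ is kept by at most one of the three probes, so at least two probes fire.

Hence, if two or more probes fire, the report is $0$. Otherwise we are in one of the first two cases, where the label of $\sigma$ is not $\iota$. The probe with reference $R^\iota$ that keeps all labels then reads this label. The report equals this label if $|\sigma|=|\sigma_\iota|$, and is $0$ if not.

\emph{Step 2: the column.} Suppose that $w_t$ is a cell $\cell_{14}$ or that $w_{t-1}$ is a cell $\cell_{19}$, and let $\mu$ be $14$ or $19$ accordingly. Let $B$ be the owner of this cell, of level $k$ and in column $j\ne\mu$. We determine $j$.

For each of the pairs $(\iota,\iota')=(4,7),(5,10),(6,13)$, take the probe with reference $R^\mu$ that keeps the reports of $\cell_\iota$ and $\cell_{\iota'}$. Reading backwards in $B$, we meet first its $\iota'$--cell and then its $\iota$--cell. All other cells $\cell_\iota,\cell_{\iota'}$ of $B$ are owned by proper sub--blocks, so their reports agree with the reference. In the reference, the $\iota'$--cell reports $0$ and the $\iota$--cell reports $\mu$, because $\sigma_\mu$ is short.

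If $j\notin\{\iota,\iota'\}$, then $B$ owns both cells. The reading is then $(j,0)$ when $j\in\{7,10,13,15\}$, and $(j,\mu)$ otherwise. Thus at least two of the three readings have first entry $j$.

\emph{Step 3: the activity on $\cell_{14}$.} Here $\mu=14$, and the block of level $0$ containing $w_t$ is active exactly when $B$ is. If $j$ is not working, $B$ is inactive. Otherwise $15\le j\le18$, and $B$ is active exactly when the flag on the preceding separator is on. Take the probe that keeps labels and their flags, with reference $R^{14}$ and all flags off. No active sub--block of $B$ ends before the $14$--cell of $B$, so all flags written so far in $B$ are off. The first difference is therefore at the label preceding $B$, and the reading shows its flag.

\emph{Step 4: the separator.} Here $\mu=19$, the block $B$ has just ended, and $w_t$ begins $\sigma_{j+1}$. The state $\beta$ of $B$ is written on $w_{t-1}$, since column $19$ is not working. If $j=0$, both states to be written are $\beta$ and the flag is off.

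Suppose that $j\ne0$. Take the probe that keeps the labels together with the states and rules written on them. Inside a block, these data depend only on its level and its state. As reference take $R^{19}$, decorated as the limit of the blocks of state $\beta$; we have one such probe for each $\beta\in Q$. The first difference is at the label preceding $B$. In the past this label carries the state of the parent of $B$. In the reference it is the label $19$, and it carries $h_k$. This determines the states to be written, and also the rule when $j=18$.

It remains to find the flag. The block $B$ is active exactly when it contains an active block of level $0$. Take the probe that keeps the labels and marks the active cells $\cell_{14}$, with reference $R^{19}$ and no marks. It reads a mark if $B$ is active, and the label $j$ if not.
\end{proof}

\section{Examples}

We now choose rules for which a block of length $m$ contains sums of about $\log m$ widely separated magnitudes. Two further coordinates will turn each magnitude into an independent choice of a time.

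\subsection{The rules}
Let $(n_\ell,p_\ell)_{\ell\ge0}$ be integers with $n_\ell\ge2$ and $p_\ell\ge1$. Put $k_0=0$ and $k_{\ell+1}=k_\ell+n_\ell+p_\ell+1$. A block \emph{of stage $\ell$} is a block of level $k_\ell$. The \emph{offset} of a working column $j$ is $16-j\in\{-2,\dots,2\}$.

Fix $\ell$ and write $(n,p)=(n_\ell,p_\ell)$. For $\gamma\in\{1,2\}$ and $e\in\{0,1\}^n$, define the Rudin--Shapiro signs
\[
\chi_\gamma(e)=(-1)^{e_1e_2+\dots+e_{n-1}e_n+(\gamma-1)e_n}.
\]
Descend through working columns from a block of stage $\ell+1$ to a block of stage $\ell$. This gives a list of $1+p+n$ offsets. Write the first as $\beta-3$. We choose the rules so that the state $0$ is preserved, and so that a state $\pm\alpha$, with $\alpha\in\{1,2,3\}$, leads to the state
\begin{itemize}
\item $\pm\beta$, if $\beta=\alpha$ and the remaining offsets are all zero;
\item $\mp\chi_\gamma(e)\beta$, if $(\alpha,\beta)=(\gamma,3)$ and the remaining offsets are $(2,\dots,2,e_1,\dots,e_n)$;
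\item $\mp\chi_\gamma(e)\beta$, if $(\alpha,\beta)=(3,\gamma)$ and the remaining offsets are $-(2,\dots,2,e_1,\dots,e_n)$;
\item $0$, in all other cases.
\end{itemize}
Since the rule may depend on the level, a nonzero state at an intermediate level need only store $\alpha$, $\beta$, a sign and the last digit $e_l$. We take these intermediate states to be different from $\pm1,\pm2,\pm3$. Thus one finite set $Q$ serves for all sequences $(n_\ell,p_\ell)$. Values of the rules that have not been specified are set to $0$.

Give the central block of every stage the state $+3$. This is consistent with the rules and determines all states. Let $w$ be the resulting sequence. By Proposition~\ref{clock} and Lemma~\ref{realize}, there are absolute constants $D_0$ and $\lambda_0\in(0,1/2)$ such that $w$ is produced by a threshold system of dimension $D_0$ at every rate $\lambda<\lambda_0$. In the next two subsections we fix such a $\lambda$ and assume that
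\begin{equation}\label{eta}
\eta_\ell:=1-2^{n_\ell+1}\lambda^{p_\ell}>0\quad\text{for all }\ell.
\end{equation}

\subsection{Values of blocks}
Given $V^0\in\rr^3$, put $v(w_t)=\pm\lambda^{-5}V^0_\alpha$ when $w_t$ is an active cell $\cell_{14}$ with state $\pm\alpha$, and $v(w_t)=0$ otherwise. The \emph{value} of a block $w_{t-m}\cdots w_{t-1}$ is $\sum_{l=1}^m\lambda^{l-1}v(w_{t-l})$. Call a block \emph{live} if it is active and its state is not $0$. Other blocks have value $0$. By induction on $\ell$, there are vectors $V^\ell\in\rr^3$ such that each live block of stage $\ell$ and state $\pm\alpha$ has value $\pm V^\ell_\alpha$.

\begin{lemma}\label{values}
We can choose $V^0$ so that $V^0_3=1$ and, for all $\ell$,
\[
|V^\ell_1|,\,|V^\ell_2|\le V^\ell_3,\qquad 0<V^{\ell+1}_3\le\eta_\ell V^\ell_3 .
\]
\end{lemma}

\begin{proof}
Put $u_k=\lambda^{m_k+1}$, so that $u_0\le2^{-21}$ and $u_{k+1}\le u_k^{20}$. In the value of a block of level $k+1$, the column with offset $i$ has weight $u_k^{3+i}$. For $i=2$ there is an additional factor $\lambda$, because $\sigma_{15}$ is long.

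Fix $\ell$, and write $k=k_\ell$, $k'=k_{\ell+1}$, $\eta=\eta_\ell$, $V=V^\ell$ and $V'=V^{\ell+1}$. Put
\[
\rho=\prod_{l=k}^{k'-1}u_l^3,\qquad \mu=\prod_{l=k+n}^{k'-2}u_l^2,\qquad
U=\big(u_{k'-1}^{-2}V_1,\ u_{k'-1}^{-1}V_2,\ V_3\big).
\]
Let $P_\gamma(y)=\sum_e\chi_\gamma(e)y_1^{e_1}\cdots y_n^{e_n}$, and take $y_l=u_{k+n-l}$. The rules give
\begin{equation}\label{recursion}
V'_\gamma=\rho\,(U_\gamma-g_\gamma U_3)\quad(\gamma=1,2),\qquad
V'_3=\rho\,(U_3-g_1^*U_1-g_2^*U_2),
\end{equation}
where $g_\gamma=\lambda^p\mu P_\gamma(y)$ and $g^*_\gamma=\mu^{-1}P_\gamma(y^{-1})$, the inverse being taken coordinatewise.

The pair $(P_1,P_2)$ is obtained from $(1,1)$ by the $n$ steps $(P_1,P_2)\mapsto(P_1+y_lP_2,P_1-y_lP_2)$. Each step doubles $\sum_\gamma P_\gamma(y)P_\gamma(y^{-1})$, so this sum equals $2^{n+1}$. Hence $g_1g_1^*+g_2g_2^*=1-\eta$, and \eqref{recursion} yields
\begin{equation}\label{resonance}
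V'_3+g_1^*V'_1+g_2^*V'_2=\rho\eta\,V_3 .
\end{equation}
In particular, the linear map $V\mapsto V'$ is invertible.

Let $\mathcal C_\ell$ be the cone $|V_1|,|V_2|\le u_{k_\ell}V_3$, and suppose that $V'\in\mathcal C_{\ell+1}$. We have
\[
|g_\gamma|\le\frac12,\qquad
|g^*_\gamma|\le\prod_{l<k'}u_l^{-2}\le u_{k'}^{-2/19}\le\frac1{4u_{k'}}.
\]
So \eqref{resonance} gives $V'_3\le2\rho\eta V_3\le\eta V_3$. Then \eqref{recursion} gives $|U_\gamma|\le(1/2+2u_{k'})V_3\le V_3$, and therefore $V\in\mathcal C_\ell$.

It follows that the sets $\{V^0:\ V^0_3=1,\ V^\ell\in\mathcal C_\ell\}$ are nonempty, compact and decreasing. Take $V^0$ in their intersection. By invertibility $V^\ell\ne0$, so $V_3^\ell>0$. The other inequalities have just been proved.
\end{proof}

Fix this $V^0$, and put $\Phi^t=\sum_{l\ge1}\lambda^{l-1}v(w_{t-l})$. Call $t$ a \emph{test of stage $\ell$} and \emph{sign} $\varsigma_t=\pm1$ if $w_{t-1}$ ends a live block of stage $\ell$ and state $\pm3$. An active block owns its last cell, so the stage of a test is unique. Moreover, $t$ is a test exactly when $w_{t-1}$ is a cell $\cell_{19}$ with state $\pm3$ and the flag of $w_t$ is on. Tests and their signs can thus be read from $(w_{t-1},w_t)$.

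At a test of stage $\ell$, the block that has just ended contributes $\varsigma_tV_3^\ell$ to $\Phi^t$. The earlier blocks of that stage contribute at most $V_3^\ell\sum_{i\ge1}u_{k_\ell}^i$ in absolute value. Hence
\begin{equation}\label{size}
\tfrac12V^\ell_3\le\varsigma_t\Phi^t\le\tfrac32V^\ell_3 .
\end{equation}

\subsection{Many itineraries}
Write $\sg(u)=2H(u)-1$. To the threshold system producing $w$ we add two coordinates, both with threshold $0$:
\[
\xi^{t+1}=\lambda\xi^t+\epsilon_tv(w_t),\qquad
\zeta^{t+1}=\lambda\zeta^t+\epsilon_t,\qquad
\epsilon_t=\begin{cases}\varsigma_t\sg(\xi^t)&\text{if $t$ is a test,}\\ \sg(\zeta^t)&\text{otherwise.}\end{cases}
\]
This is a threshold system $G$ of dimension $D_0+2$. Let $X$ be the bounded set of points $(x,\xi,\zeta)$ with $x$ on the orbit of Lemma~\ref{realize}, $|\xi|\le1+\sup_t|\Phi^t|$, and $\zeta=1$. Along orbits from $X$ we have $\sg(\zeta^{t+1})=\epsilon_t$, since $\lambda<1/2$. So $\epsilon_t$ can change only at tests.

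\begin{proposition}\label{many}
Let $S\ge1$, and suppose that $(n_\ell,p_\ell)$ is constant for $\ell_0\le\ell<\ell_0+3S+2$. Let $m$ be the length of a block of stage $\ell_0+3S+2$. If $\eta_{\ell_0}\le\lambda^{2m}$, then $C_{G,X}(m)\ge2^{S^2}$.
\end{proposition}

\begin{proof}
Shift time so that the central block of stage $\ell_0+3S+2$ is $w_0\cdots w_{m-1}$. All times below lie in $[0,m)$. Time $0$ is not a test, so $\epsilon_0=1$. Put
\[
E_t=\lambda^{-t}(\xi^t-\epsilon_t\Phi^t),\qquad \varphi_t=\lambda^{-t}|\Phi^t|.
\]
We may choose $E_0$ freely in $(0,1)$. Call $t$ a \emph{flip} if $\epsilon_t\ne\epsilon_{t-1}$. The itinerary determines the flips, and $E_t$ changes only at flips. At a test,
\[
\lambda^{-t}\xi^t=\epsilon_{t-1}\varsigma_t\varphi_t+E_{t-1},
\]
and if the test is a flip, then $E_t=E_{t-1}+2\epsilon_{t-1}\varsigma_t\varphi_t$. Two facts follow.
\begin{itemize}
\item[(a)] A flip at $t$ requires $|E_{t-1}|\ge\varphi_t$, and it gives $|E_t|=\big||E_{t-1}|-2\varphi_t\big|$. In particular, $|E_t|$ never increases.
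\item[(b)] If $E_{t-1}>\varphi_t$ at a test, then $\epsilon_t=\varsigma_t$. If this test is a flip, then $E_t=E_{t-1}-2\varphi_t$.
\end{itemize}

Let $t$ be a test of stage $\ell\in[\ell_0+1,\ell_0+S]$, and let $t'$ be another test. Lemma~\ref{values}, \eqref{size} and the hypothesis give $\varphi_{t'}\le3\lambda^m\varphi_t$ if $t'$ has a higher stage, and $\varphi_t\le3\lambda^m\varphi_{t'}$ if it has a lower one. If the stages are equal and $t'<t$, then $t-t'\ge21$ and $\varphi_{t'}\le3\lambda^{t-t'}\varphi_t$. Consequently:
\begin{itemize}
\item[(c)] The sum of $\varphi_{t'}$ over the tests $t'<t$ of stage at least $\ell$ is at most $\varphi_t/4$.
\item[(d)] Tests of lower stage have $\varphi_{t'}>3\varphi_t$, tests of higher stage have $\varphi_{t'}<\varphi_t/6$, and later tests of stage $\ell$ have $\varphi_{t'}>\varphi_t$.
\end{itemize}

For a test $t$ of stage $\ell$, let $t^-$ be the last earlier test of stage at least $\ell$. Call $t$ a \emph{turn} if $\varsigma_{t^-}\ne\varsigma_t$. A \emph{chain} is a sequence $t_1,\dots,t_S$, where $t_i$ is a turn of stage $\ell_0+i$ and
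\[
0=t_0<t_1^-<t_1<t_2^-<t_2<\dots<t_S^-<t_S<m.
\]
We claim that for each chain there is $E_0\in(0,1)$ such that every $t_i$ is a flip with $0<E_{t_i}<\varphi_{t_i}/2$.

Write $\varphi=\varphi_{t_i}$. Suppose that $\epsilon_{t_{i-1}}$ is given and that $E_{t_{i-1}}$ ranges over $(2\varphi,3\varphi)$. By induction on time, using (a)--(d), $E_t$ stays in $(3\varphi/2,3\varphi)$ for $t_{i-1}\le t<t_i$. In $(t_{i-1},t_i]$, the tests of stage lower than $\ell_0+i$ are not flips, and all other tests set $\epsilon_t=\varsigma_t$. So the signs $\epsilon_t$ in this period do not depend on $E_{t_{i-1}}$, and the turn $t_i$ is a flip. Moreover
\[
E_{t_i}=E_{t_{i-1}}-2\varphi-\delta,
\]
with a constant $\delta\in[0,\varphi/2]$. Hence $E_{t_i}$ takes every value in $(0,\varphi/2)$. For $i<S$ this interval contains $(2\varphi_{t_{i+1}},3\varphi_{t_{i+1}})$, by (d). Since $3\varphi_{t_1}\le\frac92\lambda^m<1$, the claim follows by induction on $i$.

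By (a) and (d), on the orbit just found $t_i$ is the last flip of stage $\ell_0+i$. Different chains therefore give different itineraries of length $m$.

It remains to count chains. Each live block of stage $\ell+1$ contains at least two live blocks of stage $\ell$, one of which has state $\pm1$ or $\pm2$. A live block of stage $\ell+1$ with state $\pm1$ or $\pm2$ contains tests of stage $\ell$ of both signs, because $\chi_1$ and $\chi_2$ are not constant. It contains no test of higher stage, so it contains a turn $t$ of stage $\ell$ together with $t^-$. The same is then true of every live block of stage at least $\ell+2$.

Our central block contains at least $2^S\ge S$ live blocks of stage $\ell_0+2S+2$. The $i$-th of them contains at least $2^S$ live blocks of stage $\ell_0+S+2$, and each of those offers a choice of $t_i$. This gives at least $2^{S^2}$ chains.
\end{proof}

\subsection{Proof of Theorem~\ref{sharp}}
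(i) Fix $q\ge3$ with $2^{-q}<\lambda_0$, and use $(n_\ell,p_\ell)=(q-1,1)$ for all $\ell$. Given a large $t$, let $S$ be the largest integer such that
\[
q\cdot21^{(q+1)(3S+2)+1}\le t.
\]
Then $S\ge c_1\log t$ for an absolute constant $c_1>0$. By \eqref{lengths}, the length $m$ of a block of stage $3S+2$ satisfies $qm\le t$. Take $a<1/2$ so close to $1/2$ that $\lambda=a^q$ satisfies $1-2^q\lambda\le\lambda^{2m}$. Then \eqref{eta} holds. Proposition~\ref{many} with $\ell_0=0$ and Lemma~\ref{simulate} give a network with $C(t)\ge2^{S^2}$. Its number of units, $d_0$, does not depend on $t$. For $d>d_0$, add isolated self--activating units.

(ii) For each pair $(n,p)$ with $n\ge2$ and $p\ge1$, choose an integer $S=S(n,p)\ge n+p$ such that $\omega(t)\ge(n+p)^3$ for all $t\ge S$. Put
\[
M=21^{S+(3S+2)(n+p+1)+1},\qquad
\mathcal U_{n,p}=\{\lambda\in(0,1):\ 0<1-2^{n+1}\lambda^p<\lambda^{2M}\}.
\]
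The open set $\mathcal U_{n,p}$ contains an interval with right endpoint $2^{-(n+1)/p}$, and these endpoints are dense in $(0,1)$. By Baire's theorem, the set $\mathcal G$ of points lying in infinitely many $\mathcal U_{n,p}$ is a dense $G_\delta$. So is the set of $a$ such that $a^q\in\mathcal G$ for all $q\ge1$. Fix such an $a$, and $q\ge3$ with $\lambda=a^q<\lambda_0$.

We define $(n_\ell,p_\ell)$ in rounds. Suppose it has been defined for $\ell<\ell_0$. Choose $(n,p)$ with $\lambda\in\mathcal U_{n,p}$ and $n+p\ge k_{\ell_0}$, and use it for the next $3S(n,p)+2$ stages. The resulting sequence satisfies \eqref{eta}. It gives one system $G$ with one set $X$, and by Lemma~\ref{simulate} one network with rate $a$.

In each round $k_{\ell_0}\le S$, so the length $m$ in Proposition~\ref{many} is at most $M$, and the proposition applies. At time $t=qM$ we get $\log C(t)\ge S^2\log2$. Also $t\ge S$ and $\log t\le c_2S(n+p)$, with $c_2$ depending only on $q$. Therefore
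\[
\log C(t)\ge\frac{\log2}{c_2^2(n+p)^2}\,\log^2t\ge\frac{\log^2t}{\omega(t)}
\]
as soon as $n+p$ is large. Since $n+p$ tends to infinity along the rounds, the proof is complete. \qed

\section{Final Remarks}

The network in Theorem~\ref{sharp}(i) depends on $t$. For a single network, part (ii) excludes every prescribed bound of the form $t^{o(\log t)}$. We do not know whether one network can reach $t^{\,c\log t}$ infinitely often.

Our examples have a very large number of units and finely tuned parameters. The least number of units that allows superpolynomial complexity remains to be found. The conjecture of \cite{LU} that the negative circuit on two vertices always has linear complexity is not decided here. Nor have we tried to optimize the degree in Theorem~\ref{polynomial}; for strong contraction, the degree $d$ obtained in \cite{LU} is better.

Finally, consider the set of rates at which every network has polynomial complexity. It contains all algebraic numbers in $(0,1)$, and it is meagre. The exceptional set in Theorem~\ref{polynomial}(ii) depends on the network, so our results leave open whether this set of rates has full Lebesgue measure.

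\end{document}
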